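\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmarginratio={1:1},vmarginratio={1:1},textwidth=420pt]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\amax}{a_{\mathrm{max}}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Spatial Decay for Rotating Waves]{A Short Proof of Spatial Decay for Rotating Waves in Reaction Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The profile of a rotating wave in a reaction diffusion system solves
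\[
  A\triangle v(x)+\langle Sx,\nabla v(x)\rangle+f(v(x))=0,\quad x\in\R^d,\ d\geqslant 2,
\]
with a skew-symmetric matrix $S$. Beyn and Otten proved that a classical solution which stays close to a stable zero $v_\infty$ of $f$ outside some ball satisfies $v-v_\infty\in W^{1,p}_\theta(\R^d,\R^N)$ for an exponential weight $\theta$. We give a short, self-contained proof of their theorem. It consists of a Gaussian integral formula for bounded solutions and one absorption argument in a weighted supremum norm. No semigroup theory, elliptic regularity or $L^p$-energy estimate is used. The proof also removes the $L^p$-dissipativity and coercivity assumptions, and it bounds $v-v_\infty$ and $\nabla v$ pointwise, at $p$ times the original rate.
\end{abstract}

\maketitle

%=====================================================================
\section{Introduction}
\label{sec:1}
%=====================================================================

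This paper is concerned with the reaction diffusion system
\begin{equation}\label{equ:RDS}
  u_t(x,t)=A\triangle u(x,t)+f(u(x,t)),\quad t>0,\ x\in\R^d,\ d\geqslant 2,
\end{equation}
where $A\in\R^{N,N}$ and $f:\R^N\to\R^N$. A \textbf{rotating wave} is a solution $u_\star(x,t)=v_\star(e^{-tS}x)$ with $S\in\R^{d,d}$ skew-symmetric. Its \textbf{profile} $v_\star$ solves
\begin{equation}\label{equ:Profile}
  A\triangle v(x)+\langle Sx,\nabla v(x)\rangle+f(v(x))=0,\quad x\in\R^d,
\end{equation}
where $\langle Sx,\nabla v\rangle:=\sum_{i=1}^d(Sx)_iD_iv$. The behavior of $v_\star$ at infinity enters the nonlinear stability theory of such waves \cite{BeynLorenz2008} and the spectral theory of their linearizations \cite{BeynOtten2016b}. Two features of \eqref{equ:Profile} obstruct the usual proofs of decay. The drift has unbounded coefficients, and $A$ may have nonreal eigenvalues, so that comparison principles are not available.

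Beyn and Otten \cite[Theorem 2.8]{BeynOtten2016} showed that $v_\star-v_\infty$ lies in an exponentially weighted space $W^{1,p}_\theta$ as soon as it is small outside a ball, where $v_\infty$ is a stable zero of $f$. An earlier version in Otten's thesis \cite{Otten2014} needed an extra integrability hypothesis on the profile. The proof in \cite{BeynOtten2016} starts from weighted resolvent estimates for the generator of an Ornstein-Uhlenbeck semigroup in $L^p$ \cite{Otten2015} and from the identification of the domain of this generator \cite{Otten2016}. A perturbation theorem and a fixed point argument then produce a decaying solution of a linear problem. Finally, a weighted $L^p$-energy estimate shows that this solution equals $v_\star-v_\infty$. The identification and the energy estimate both require an $L^p$-dissipativity condition on $A$. We know of no other proof of the full theorem.

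Our aim is to show that the $L^p$-theory can be omitted altogether. The profile is bounded, and every bounded solution of the far-field equation can be tested against a Gaussian. This yields an integral formula for the given profile, so there is no second solution to construct and to identify with it. Exponential decay is then read off from the formula. The complete proof occupies Sections \ref{sec:3} and \ref{sec:4}, and it quotes no result beyond standard calculus and integration theory.

The ingredients have well-known sources. The kernel \eqref{equ:Kernel}, composed with a rotation, is the heat kernel of \cite[Theorem 3.1]{Otten2015}. The closest relative of our linear estimate is in \cite[Section 6]{Otten2015}, where weighted supremum bounds are proved for functions in the domain of the generator on a subspace of the uniformly continuous functions; see \cite{DaPratoLunardi1995} for the real scalar theory. Diagonalizing the far-field system and separating a ball from its exterior follows \cite{Otten2015,BeynOtten2016}. Testing with a solution of the adjoint equation is Holmgren's classical device. Deriving decay from a convolution equation by absorbing the nonlinearity is familiar from the work of Bona and Li on solitary waves \cite{BonaLi1997}, and bounded approximations of exponential weights are a standard tool of Agmon's method \cite{Agmon1982}. The contribution here is to combine these ideas so that they apply directly to bounded classical solutions of \eqref{equ:Profile}.

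%=====================================================================
\section{Assumptions and main result}
\label{sec:2}
%=====================================================================

\subsection{Assumptions and main result}
A \textbf{classical solution} of \eqref{equ:Profile} is a function in $C^2(\R^d,\R^N)$ which satisfies the equation at every point. Nothing is assumed about the growth of its derivatives. For ease of comparison, the following conditions carry the labels they have in \cite{BeynOtten2016}.

\begin{assumption}
For $A\in\R^{N,N}$, $S\in\R^{d,d}$ and $1<p<\infty$ we consider the conditions
\begin{flalign}
  &\Re\sigma(A)>0, \tag{A2}\label{A2}&\\
  &\exists\,\gamma_A>0:\ |z|^2\langle w,Aw\rangle+(p-2)\langle w,z\rangle\langle z,Aw\rangle\geqslant\gamma_A|z|^2|w|^2\quad\forall\,z,w\in\R^N, \tag{A4}\label{A4}&\\
  &S^T=-S. \tag{A6}\label{A6}&
\end{flalign}
\end{assumption}

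\begin{assumption}
For $f:\R^N\to\R^N$ and $v_\infty\in\R^N$ we consider the conditions
\begin{flalign}
  &f\in C^2(\R^N,\R^N), \tag{A7}\label{A7}&\\
  &f\text{ is continuous on $\R^N$ and differentiable at $v_\infty$}, \tag{A7$'$}\label{A7w}&\\
  &f(v_\infty)=0, \tag{A8}\label{A8}&\\
  &A\text{ and }Df(v_\infty)\text{ have a common basis of eigenvectors in $\C^N$}, \tag{A9}\label{A9}&\\
  &\Re\sigma(Df(v_\infty))<0, \tag{A10}\label{A10}&\\
  &\exists\,\beta_\infty>0:\ \langle w,-Df(v_\infty)w\rangle\geqslant\beta_\infty|w|^2\quad\forall\,w\in\R^N. \tag{A11}\label{A11}&
\end{flalign}
\end{assumption}

The decay rate is expressed by the constants
\[
  a_0:=\min_{\lambda\in\sigma(A)}\Re\lambda,\quad
  \amax:=\max_{\lambda\in\sigma(A)}|\lambda|,\quad
  b_0:=-\max_{\lambda\in\sigma(Df(v_\infty))}\Re\lambda,\quad
  \nu:=\frac{\sqrt{a_0b_0}}{\amax}.
\]
For a positive weight $\theta$, the space $W^{1,p}_\theta(\R^d,\R^N)$ consists of the weakly differentiable functions $u$ with $\theta u,\theta D_1u,\dots,\theta D_du\in L^p$. The theorem to be proved is \cite[Theorem 2.8]{BeynOtten2016}.

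\begin{theorem}[Exponential decay in $W^{1,p}$, Beyn and Otten]\label{thm:Sobolev}
Assume \eqref{A4}, \eqref{A6}, \eqref{A7}, \eqref{A8}, \eqref{A9} and \eqref{A11} for some $1<p<\infty$, and let $0<\varepsilon<1$. Then there is $K_1=K_1(A,f,v_\infty,d,p,\varepsilon)>0$ such that every classical solution $v_\star$ of \eqref{equ:Profile} with
\begin{equation}\label{equ:Threshold}
  \sup_{|x|\geqslant R_0}|v_\star(x)-v_\infty|\leqslant K_1\quad\text{for some }R_0>0
\end{equation}
satisfies
\[
  v_\star-v_\infty\in W^{1,p}_\theta(\R^d,\R^N),\qquad\theta(x)=\exp\big(\mu\sqrt{|x|^2+1}\big),\qquad\text{for all }0\leqslant\mu\leqslant\frac{\varepsilon\nu}{p}.
\]
\end{theorem}

We obtain it from a statement with weaker hypotheses and a stronger conclusion.

\begin{theorem}[Pointwise exponential decay]\label{thm:Pointwise}
Assume \eqref{A2}, \eqref{A6}, \eqref{A7w}, \eqref{A8}, \eqref{A9} and \eqref{A10}, and let $0<\varepsilon<1$. Then there is $K_1=K_1(A,f,v_\infty,d,\varepsilon)>0$ such that for every classical solution $v_\star$ of \eqref{equ:Profile} with \eqref{equ:Threshold} there is a constant $C$ with
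\begin{equation}\label{equ:Pointwise}
  |v_\star(x)-v_\infty|+|\nabla v_\star(x)|\leqslant Ce^{-\varepsilon\nu|x|},\quad x\in\R^d.
\end{equation}
\end{theorem}

\subsection{Outline of proof}
In the basis from \eqref{A9}, each component of $v_\star-v_\infty$ solves a scalar equation $\L z=-h$, where
\begin{equation}\label{equ:L}
  [\L z](x):=\alpha\triangle z(x)+\langle Sx,\nabla z(x)\rangle-\beta z(x),\quad\Re\alpha>0,\ \Re\beta>0,
\end{equation}
and $h$ is a component of the nonlinear remainder. In Section \ref{sec:3} we write $z$ as a Gaussian average of $h$. This bounds $z$ and $\nabla z$ by $h$ in supremum norms with bounded radial weights, which approximate $e^{\varepsilon\nu|x|}$. In Section \ref{sec:4} we use that the remainder is small compared with $v_\star-v_\infty$ for $|x|\geqslant R_0$. Its contribution from this region can therefore be absorbed.

%=====================================================================
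\section{Complex Ornstein-Uhlenbeck operators on bounded functions}
\label{sec:3}
%=====================================================================

Throughout this section $S$ satisfies \eqref{A6} and $\L$ is given by \eqref{equ:L}. We use the kernel
\begin{equation}\label{equ:Kernel}
  k_t(y):=(4\pi\alpha t)^{-\frac d2}\exp\Big(-\beta t-\frac{|y|^2}{4\alpha t}\Big),\quad t>0,\ y\in\R^d,
\end{equation}
with the principal branch of the power. Since $\Re\frac1\alpha>0$, each $k_t$ is a Schwartz function. Differentiation and the Gaussian integral give
\begin{equation}\label{equ:KernelProp}
  \partial_tk_t=\alpha\triangle k_t-\beta k_t,\qquad
  \nabla k_t(y)=-\frac{y}{2\alpha t}k_t(y),\qquad
  \int_{\R^d}k_t(y)\,dy=e^{-\beta t}.
\end{equation}

\subsection{Representation of bounded solutions}

\begin{lemma}[Integral formula]\label{lem:Representation}
Let $z\in C^2(\R^d,\C)$, and suppose that $z$ and $h:=-\L z$ are bounded. Then
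\begin{equation}\label{equ:Representation}
  z(x)=\int_0^\infty\!\!\int_{\R^d}k_t(y)\,h(e^{tS}x-y)\,dy\,dt,\quad x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
1. Let $\L'\varphi:=\alpha\triangle\varphi-\langle Sy,\nabla\varphi\rangle-\beta\varphi$. The vector field $Sy$ is divergence free, so integration by parts gives
\begin{equation}\label{equ:Weak}
  \int_{\R^d}(\L'\varphi)\,z\,dy=-\int_{\R^d}\varphi\,h\,dy
\end{equation}
for $\varphi\in C_{\mathrm c}^\infty(\R^d,\C)$. As $z$ and $h$ are bounded and $\L'$ has polynomial coefficients, both sides are continuous in $\varphi$ on the Schwartz space. By density, \eqref{equ:Weak} holds for all Schwartz functions.

2. Fix $x$ and put $\varphi_t(y):=k_t(\xi)$ with $\xi:=e^{tS}x-y$. The gradient $\nabla k_t(\xi)$ is a multiple of $\xi$, and $\langle S\xi,\xi\rangle=0$. Hence
\[
  \langle Se^{tS}x,\nabla k_t(\xi)\rangle=\langle Sy,\nabla k_t(\xi)\rangle=-\langle Sy,\nabla\varphi_t(y)\rangle.
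\]
With \eqref{equ:KernelProp} and the chain rule this yields $\partial_t\varphi_t=\L'\varphi_t$. Locally uniformly in $t>0$, this derivative is dominated by a Gaussian in $y$. So we may differentiate $I(t):=\int_{\R^d}\varphi_tz\,dy$ under the integral sign, and \eqref{equ:Weak} gives
\[
  I'(t)=-\int_{\R^d}\varphi_t\,h\,dy=-\int_{\R^d}k_t(y)\,h(e^{tS}x-y)\,dy.
\]

3. Substituting $y=e^{tS}x-\sqrt t\,\zeta$ we find
\[
  I(t)=e^{-\beta t}(4\pi\alpha)^{-\frac d2}\int_{\R^d}e^{-\frac{|\zeta|^2}{4\alpha}}\,z(e^{tS}x-\sqrt t\,\zeta)\,d\zeta.
\]
Thus $I(t)\to z(x)$ as $t\to0$ by dominated convergence, and $I(t)\to0$ as $t\to\infty$. The same substitution shows $I'(t)=O(e^{-t\Re\beta})$. Integrating $I'$ over $(0,\infty)$ proves \eqref{equ:Representation}.
\end{proof}

\subsection{Exponentially weighted estimates}
For $\eta\geqslant0$ and $R>0$ we define the bounded weight
\begin{equation}\label{equ:Weight}
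  \phi_R(x):=\exp\big(\eta\min\{|x|,R\}\big).
\end{equation}

\begin{lemma}[A-priori estimate]\label{lem:Estimate}
Let $0<\varepsilon<1$. There is $M=M(\alpha,\beta,d,\varepsilon)>0$ such that
\[
  \|\phi_Rz\|_\infty+\|\phi_R\nabla z\|_\infty\leqslant M\|\phi_Rh\|_\infty
\]
for all $z,h$ as in Lemma \ref{lem:Representation}, all $R>0$ and all $0\leqslant\eta\leqslant\varepsilon\sqrt{\Re\alpha\,\Re\beta}/|\alpha|$.
\end{lemma}

\begin{proof}
1. We have $|k_t(y)|=(4\pi|\alpha|t)^{-\frac d2}e^{-E}$, where by the inequality of arithmetic and geometric means
\[
  E:=t\,\Re\beta+\frac{\Re\alpha}{4|\alpha|^2}\,\frac{|y|^2}{t}\geqslant\frac{\sqrt{\Re\alpha\,\Re\beta}}{|\alpha|}\,|y|.
\]
Therefore $\eta|y|\leqslant\varepsilon E$, and $e^{\eta|y|}|k_t(y)|\leqslant(4\pi|\alpha|t)^{-\frac d2}e^{-(1-\varepsilon)E}$. With \eqref{equ:KernelProp} and $y=\sqrt t\,\zeta$ we obtain
\begin{equation}\label{equ:Mass}
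\begin{aligned}
  &\int_0^\infty\!\!\int_{\R^d}e^{\eta|y|}\big(|k_t(y)|+|\nabla k_t(y)|\big)\,dy\,dt\\
  &\quad\leqslant(4\pi|\alpha|)^{-\frac d2}\int_0^\infty\!\!\int_{\R^d}\Big(1+\frac{|\zeta|}{2|\alpha|\sqrt t}\Big)
   e^{-(1-\varepsilon)\left(t\,\Re\beta+\frac{\Re\alpha}{4|\alpha|^2}|\zeta|^2\right)}\,d\zeta\,dt=:M<\infty.
\end{aligned}
\end{equation}

2. The inner integral in \eqref{equ:Representation} equals $(k_t*h)(e^{tS}x)$. Its gradient in $x$ is bounded by $\|\nabla k_t\|_{L^1}\|h\|_\infty$, which is integrable in $t$ by \eqref{equ:Mass}. Hence
\begin{equation}\label{equ:Gradient}
  \nabla z(x)=\int_0^\infty e^{-tS}\int_{\R^d}\nabla k_t(y)\,h(e^{tS}x-y)\,dy\,dt.
\end{equation}
The matrices $e^{\pm tS}$ are orthogonal and $\log\phi_R$ is Lipschitz with constant $\eta$, so that
\[
  \phi_R(x)=\phi_R(e^{tS}x)\leqslant e^{\eta|y|}\,\phi_R(e^{tS}x-y).
\]
Multiplying \eqref{equ:Representation} and \eqref{equ:Gradient} by $\phi_R(x)$ we arrive at
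\[
  \phi_R(x)|D^mz(x)|\leqslant\|\phi_Rh\|_\infty\int_0^\infty\!\!\int_{\R^d}e^{\eta|y|}|D^mk_t(y)|\,dy\,dt,\quad m=0,1,
\]
where $D^0$ is the identity and $D^1=\nabla$. The assertion follows from \eqref{equ:Mass}.
\end{proof}

%=====================================================================
\section{Exponential decay of rotating nonlinear waves}
\label{sec:4}
%=====================================================================

\subsection{Pointwise exponential decay}

\begin{proof}[Proof of Theorem \ref{thm:Pointwise}]
We write $|\cdot|_\infty$ for the maximum norm on $\C^N$ and use it in the supremum norm of $\C^N$-valued functions.

1. Choice of $K_1$: By \eqref{A9} there is an invertible $Y\in\C^{N,N}$ with
\[
  Y^{-1}AY=\diag(\alpha_1,\dots,\alpha_N),\qquad Y^{-1}Df(v_\infty)Y=-\diag(\beta_1,\dots,\beta_N).
\]
Here $\Re\alpha_j\geqslant a_0>0$, $\Re\beta_j\geqslant b_0>0$ and $|\alpha_j|\leqslant\amax$. Thus $\eta:=\varepsilon\nu$ is admissible in Lemma \ref{lem:Estimate} for every pair $(\alpha_j,\beta_j)$. Let $M$ be the largest of the $N$ resulting constants. By \eqref{A7w} and \eqref{A8}, the remainder
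\[
  r(w):=Y^{-1}\big(f(v_\infty+w)-Df(v_\infty)w\big),\quad w\in\R^N,
\]
is continuous and is $o(|w|)$ as $w\to0$. We choose $K_1>0$ such that
\begin{equation}\label{equ:K1}
  |r(w)|_\infty\leqslant\frac1{2M}\,|Y^{-1}w|_\infty\quad\text{for }|w|\leqslant K_1.
\end{equation}
This choice depends only on $A,f,v_\infty,d$ and $\varepsilon$.

2. Absorption: Let $v_\star$ be a classical solution satisfying \eqref{equ:Threshold}. Then $z:=Y^{-1}(v_\star-v_\infty)$ and $h:=r(v_\star-v_\infty)$ are bounded, and \eqref{equ:Profile} reads
\[
  \alpha_j\triangle z_j+\langle Sx,\nabla z_j\rangle-\beta_jz_j=-h_j,\quad j=1,\dots,N.
\]
For $|x|\leqslant R_0$ we use $\phi_R(x)\leqslant e^{\eta R_0}$, and for $|x|\geqslant R_0$ we use \eqref{equ:K1}. Together with Lemma \ref{lem:Estimate} this gives
\[
  \|\phi_Rh\|_\infty\leqslant e^{\eta R_0}\|h\|_\infty+\frac1{2M}\|\phi_Rz\|_\infty\leqslant e^{\eta R_0}\|h\|_\infty+\frac12\|\phi_Rh\|_\infty.
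\]
All terms are finite because $\phi_R$ is bounded. Hence $\|\phi_Rh\|_\infty\leqslant2e^{\eta R_0}\|h\|_\infty$, and Lemma \ref{lem:Estimate} yields
\[
  \phi_R(x)\big(|z_j(x)|+|\nabla z_j(x)|\big)\leqslant2Me^{\eta R_0}\|h\|_\infty,\quad x\in\R^d,\ j=1,\dots,N.
\]
The right-hand side does not depend on $R$. Letting $R\to\infty$ and using $v_\star-v_\infty=Yz$ we obtain \eqref{equ:Pointwise}.
\end{proof}

\subsection{Decay in weighted Sobolev spaces}

\begin{proof}[Proof of Theorem \ref{thm:Sobolev}]
Taking $z=w$ in \eqref{A4} gives $\langle w,Aw\rangle\geqslant\frac{\gamma_A}{p-1}|w|^2$ on $\R^N$. If $\zeta\in\C^N$ is an eigenvector of $A$ with eigenvalue $\lambda$, then
\[
  (\Re\lambda)|\zeta|^2=\langle\Re\zeta,A\,\Re\zeta\rangle+\langle\Im\zeta,A\,\Im\zeta\rangle>0.
\]
So \eqref{A2} holds. In the same way \eqref{A11} implies \eqref{A10}, and \eqref{A7} contains \eqref{A7w}. We may therefore apply Theorem \ref{thm:Pointwise}, with the same $\varepsilon$, and take its constant $K_1$. For $0\leqslant\mu\leqslant\varepsilon\nu/p$ we have $\theta(x)\leqslant e^{\mu}e^{\mu|x|}$, and \eqref{equ:Pointwise} gives
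\[
  \theta(x)\big(|v_\star(x)-v_\infty|+|\nabla v_\star(x)|\big)\leqslant Ce^{\mu}\exp\Big(-\Big(1-\frac1p\Big)\varepsilon\nu|x|\Big).
\]
Since $p>1$, the right-hand side belongs to $L^p(\R^d)$.
\end{proof}

\begin{remark}[Sharpness of the rate]
If $v_\star(x)\to v_\infty$ as $|x|\to\infty$, then \eqref{equ:Threshold} holds for every $K_1>0$, and Theorem \ref{thm:Pointwise} provides every rate below $\nu$. In general no rate above $\nu$ is possible. To see this, let $N=1$, $A=1$, $v_\infty=0$ and $v_\star=e^{-\rho}$ with $\rho=\sqrt{|x|^2+1}$. The drift term vanishes on this radial function, and
\[
  \triangle v_\star=q(\rho)\,v_\star,\qquad q(\rho):=1-(d-1)\rho^{-1}-\rho^{-2}-\rho^{-3}.
\]
So $v_\star$ solves \eqref{equ:Profile} for any continuous $f$ with $f(v)=-q(-\ln|v|)\,v$ for $0<|v|\leqslant e^{-1}$. Here $f'(0)=-1$ and $\nu=1$, while $e^{|x|}v_\star(x)\to1$.
\end{remark}

%=====================================================================
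\section{The cubic-quintic complex Ginzburg-Landau equation}
\label{sec:5}
%=====================================================================

The main example of \cite[Section 6]{BeynOtten2016} is
\[
  u_t=\alpha\triangle u+u\big(\delta+c_3|u|^2+c_5|u|^4\big),\qquad\alpha,\delta,c_3,c_5\in\C,\quad\Re\alpha>0>\Re\delta.
\]
We identify $\C$ with $\R^2$ and take $v_\infty=0$. Then $A$ and $Df(0)$ are the real matrices of multiplication by $\alpha$ and by $\delta$. They share the eigenvectors $(i,1)^T$ and $(1,i)^T$, with eigenvalues $\alpha,\overline\alpha$ and $\delta,\overline\delta$. By Theorem \ref{thm:Pointwise}, every rotating wave profile that tends to zero decays, together with its gradient, at each rate below
\[
  \nu=\frac{\sqrt{-\Re\alpha\,\Re\delta}}{|\alpha|}.
\]
For the spinning solitons with $\alpha=\frac12+\frac i2$ and $\delta=-\frac12$ this gives $\nu=1/\sqrt2\approx0.707$ in every dimension. The pointwise rates derived in \cite[Section 6.3]{BeynOtten2016} are limited by $0.604$ for $d=2$ and by $0.471$ for $d=3$.

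\begin{remark}
For the eigenfunction $\langle Sx,\nabla v_\star\rangle$, the numerical rates listed in \cite[Table 1]{BeynOtten2016} are $0.5713$ and $0.5387$, which are smaller than $\nu$. The decay plots in that paper use $\log_{10}$, and these numbers appear to be slopes on that scale. If so, they correspond to exponential rates of about $1.32$ and $1.24$, which are consistent with \eqref{equ:Pointwise}.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Agmon1982}
S.~Agmon.
\newblock {\em Lectures on exponential decay of solutions of second-order elliptic equations}, volume~29 of {\em Mathematical Notes}.
\newblock Princeton University Press, 1982.

\bibitem{BeynLorenz2008}
W.-J. Beyn and J.~Lorenz.
\newblock Nonlinear stability of rotating patterns.
\newblock {\em Dyn. Partial Differ. Equ.}, 5(4):349--400, 2008.

\bibitem{BeynOtten2016}
W.-J. Beyn and D.~Otten.
\newblock Spatial decay of rotating waves in reaction diffusion systems.
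\newblock {\em Dyn. Partial Differ. Equ.}, 13(3):191--240, 2016.
\newblock Numbering as in arXiv:1602.03393.

\bibitem{BeynOtten2016b}
W.-J. Beyn and D.~Otten.
\newblock Fredholm properties and $L^p$-spectra of localized rotating waves in parabolic systems.
\newblock arXiv:1612.07535, 2016.

\bibitem{BonaLi1997}
J.~L. Bona and Y.~A. Li.
\newblock Decay and analyticity of solitary waves.
\newblock {\em J. Math. Pures Appl.}, 76(5):377--430, 1997.

\bibitem{DaPratoLunardi1995}
G.~Da~Prato and A.~Lunardi.
\newblock On the Ornstein-Uhlenbeck operator in spaces of continuous functions.
\newblock {\em J. Funct. Anal.}, 131(1):94--114, 1995.

\bibitem{Otten2014}
D.~Otten.
\newblock {\em Spatial decay and spectral properties of rotating waves in parabolic systems}.
\newblock PhD thesis, Bielefeld University. Shaker Verlag, Aachen, 2014.

\bibitem{Otten2015}
D.~Otten.
\newblock Exponentially weighted resolvent estimates for complex Ornstein-Uhlenbeck systems.
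\newblock {\em J. Evol. Equ.}, 15(4):753--799, 2015.
\newblock arXiv:1510.00823.

\bibitem{Otten2016}
D.~Otten.
\newblock The identification problem for complex-valued Ornstein-Uhlenbeck operators in $L^p(\R^d,\C^N)$.
\newblock {\em Semigroup Forum}, published online 2016.
\newblock arXiv:1510.00827.

\end{thebibliography}

\end{document}
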